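\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ld}{\mathsf{ld}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\Zcal}{\mathcal{Z}}

\title{Online Vertex Connectivity Augmentation\\ with Competitive Ratio $O(k\log k+\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Online Vertex Connectivity Augmentation} (OVCA), a $k$-vertex-connected graph on $n$ vertices is available for free, and further edges can be bought at given costs. Pairs of vertices arrive online, and each must be made $(k{+}1)$-vertex-connected when it arrives. Long, Mahabadi, and Tarnawski recently obtained the competitive ratio $O((k+\log n)\log n)$.

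We give a polynomial-time randomized algorithm with competitive ratio $O(k\log k+\log n)$. The dependence on $k$ is thus only additive, and the ratio is the optimal $\Theta(\log n)$ for all $k=O(\log n/\log\log n)$. We also give two deterministic algorithms: one with ratio $O(k^2+\log n)$ that runs in polynomial time for every $k$, and one with ratio $O((k+\log n)\log k)$ that runs in time $\poly(2^k,n)$.

The algorithms rest on an inequality for three minimum vertex cuts. It implies that, apart from $O(k)$ vertices near each separator, these cuts behave like minimum edge cuts.
\end{abstract}

\section{Introduction}

Connectivity augmentation asks for the cheapest way to make an existing network survive one more failure. In the online setting, the pairs of vertices that need this protection are revealed one by one, and purchases cannot be undone.

For edge failures the online problem is now settled. Garg, Hommelsheim, and Lindermayr~\cite{GHL26} showed that its competitive ratio is $\Theta(\log n)$, whatever the initial connectivity $k$. The study of vertex failures was begun by Long, Mahabadi, and Tarnawski~\cite{LMT26}. They obtained the ratio $O((k+\log n)\log n)$ and observed that some dependence on $k$ is unavoidable. We show that this dependence need not multiply the logarithm.

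\paragraph{The augmentation problem.}
Let $\kappa_H(s,t)$ be the maximum number of internally vertex-disjoint $s$--$t$ paths in a graph $H$. The graph is $k$-vertex-connected if $\kappa_H(s,t)\ge k$ for all $s\ne t$.

\begin{definition}[OVCA~\cite{LMT26}]
The input known in advance is an integer $k\ge1$, a $k$-vertex-connected graph $F$ on a set $V$ of $n$ vertices, and a set $U$ of non-edges of $F$, called \emph{links}, with costs $c:U\to\mathbb R_{\ge0}$. Demand pairs $(s,t)$ arrive online. The algorithm maintains a growing set $X\subseteq U$ with $\kappa_{F\cup X}(s,t)\ge k+1$ for all pairs seen so far. Its cost $c(X)$ is compared with that of a cheapest set satisfying all the demands.
\end{definition}

\paragraph{Results.}
In asymptotic bounds, $\log k$ stands for $\log_2(k+1)$. As in~\cite{LMT26}, randomized algorithms face an oblivious adversary.

\begin{theorem}[Main result]\label{thm:main}
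OVCA has the following online algorithms:
\begin{enumerate}
\item a Las Vegas algorithm with expected competitive ratio $O(k\log k+\log n)$ and polynomial expected running time;
\item a deterministic algorithm with competitive ratio $O(k^2+\log n)$ and polynomial running time;
\item a deterministic algorithm with competitive ratio $O((k+\log n)\log k)$ and running time $\poly(2^k,n)$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{LMT26} attains $O((k+\log n)\log n)$ in the settings of the first and third parts. Both parts improve on it whenever $k=n^{o(1)}$, and match it for larger $k$. The second part runs in polynomial time for all $k$, whereas the deterministic running time in~\cite{LMT26} is polynomial only for $k=O(\log n)$.

Every online algorithm has ratio $\Omega(\log n)$ for each $k\le n/2$ (Proposition~\ref{prop:lb}). Hence the first part is optimal for $k=O(\log n/\log\log n)$, and the second for $k=O(\sqrt{\log n})$. We do not prove that the term $k\log k$ is optimal.

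The reduction in~\cite[Section~5]{LMT26} turns a deterministic $\beta$-competitive algorithm for $k=1$ into a randomized $\widetilde O(\beta\log n)$-competitive algorithm for online vertex-connectivity network design with requirements in $\{1,2\}$. So Theorem~\ref{thm:main} also lowers their ratio for that problem from $\widetilde O(\log^3n)$ to $\widetilde O(\log^2n)$.

\paragraph{Organization of the paper.}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:prelim} introduces the cuts we work with and a Steiner forest subroutine. Section~\ref{sec:structure} develops the structure of these cuts, and Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Section~\ref{sec:lb} records the lower bound, and Section~\ref{sec:open} lists open questions.

\subsection{Related Work}\label{sec:related}

\paragraph{Online vertex connectivity.}
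The closest work is~\cite{LMT26}. It sends the cuts that leave more than $k$ components to one node-weighted Steiner forest instance, and all other cuts to online hitting set. The guarantee of each subroutine contains a term $\log^2n$, so we replace both. We keep the idea of treating cuts with many components by Steiner forest, but use a separate edge-weighted instance for each such cut. By combining~\cite{LN09} with~\cite{HLMT26}, the same paper shows that no ratio polylogarithmic in $n$ holds for all $k$.

\paragraph{Online edge-connectivity augmentation.}
Naor, Umboh, and Williamson~\cite{NUW22} obtained $O(\log n)$ for weighted tree augmentation. For general $k$, Garg and Subramanian~\cite{GS26} obtained $O(\log n)$ for unit costs and $O(\log^2n)$ for general costs, and~\cite{GHL26} closed the gap. Hathcock, Subramanian, Umboh, and Zlatin~\cite{HSUZ26} study the variant in which single cuts arrive.

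Our treatment of links with two deep ends (Section~\ref{sec:deep}) is an approximate, vertex-cut counterpart of~\cite{NUW22,GHL26}. The following ideas appear there for edge cuts: repairing inclusion-minimal cuts produces a laminar family; a few representative links per cost class can stand in for the whole class; and an optimal link should pay $O(\log n)$ only once, and $O(1)$ in each of $O(\log n)$ chains.

\paragraph{Structure of minimum cuts.}
That three minimum edge cuts cannot cross in general position is a classical fact behind the cactus representation~\cite{DKL76}. Wilkes~\cite{Wil13} proves a statement of this kind for vertex cuts that separate ends, and Pettie and Yin~\cite{PY21} classify how minimum vertex cuts cross. Lemma~\ref{lem:three} is a version that also controls the separator vertices. Lemma~\ref{lem:shredder} uses the relation between shredders and disjoint paths from Cheriyan and Thurimella~\cite{CT99}.

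\paragraph{Online primitives.}
Lemma~\ref{lem:sf} is a variant of the Steiner forest algorithm of Berman and Coulston~\cite{BC97}, with a slightly finer analysis. Section~\ref{sec:local} uses multiplicative weights, random rounding, and a potential function in the manner of Alon et al.~\cite{AAABN09}. We prove the forms that we need.

\section{Technical Overview}\label{sec:overview}

\subsection{Requests and Loads}

The algorithm repeatedly finds a cut that violates the current demand and pays to repair it. It reports the cut and the payment, as a \emph{request}, to a subroutine. The subroutine spends a comparable amount on further links. Its goal is that no link $e$ could have replaced repairs worth more than $\rho\cdot c(e)$ in total. Applied to the links of an optimal solution, this gives a competitive ratio of $O(\rho)$. If the ways in which a link can cover a cut fall into a few classes, each class can be handled separately, and the bounds add up.

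\subsection{Depth and the Three Classes of Links}

The \emph{depth} of a vertex in a cut is the number of vertices that its side must lose before a minimum cut can exclude it. The Three-Cut Lemma implies that only $O(k)$ vertices have depth $O(k)$. It also implies that, among the cuts separating two given vertices, any set of deep vertices can be represented by just two of them. We classify a link by the depths of its ends.

\begin{itemize}
\item \textbf{Two deep ends.} After each request is split into at most two pieces, the pieces are laminar up to errors of $O(k)$ vertices. Deep ends do not notice these errors. This class contributes $O(\log n)$, with no dependence on $k$.
\item \textbf{One deep end.} We group the links by their shallow end. A request has $O(k)$ groups, and each group needs two links per cost class. This contributes $O(k)$.
\item \textbf{No deep end.} A request has only $O(k^2)$ such links, so a simple primal-dual rule contributes $O(k^2)$. Multiplicative weights with random rounding reduce this to $O(k\log k)$. A union bound over all cuts would cost an extra $\log n\log k$. We avoid it by letting the growth of each weight depend only on a fixed \emph{zone} of $O(k)$ vertices.
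\end{itemize}

\subsection{Cuts with Many Components}

The Three-Cut Lemma fails for arbitrary unions of the components left by one separator. For such a separator, only the links between the two largest components are handled through requests. All other links go into a private Steiner forest instance. A link can occur in $O(\log n)$ of these instances, but it pays the logarithmic Steiner forest ratio in only one.

\section{Preliminaries}\label{sec:prelim}

\subsection{The OVCA Instance}

We assume that $U$ satisfies all demands. We move links of cost zero into $F$ and round the other costs up to powers of two, losing a factor of two. Each link $uv$ gives two \emph{arcs} of the same cost. The arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. Buying an arc means buying its link, and each link is paid for at most once.

\subsection{Separations and Cuts}

A \emph{signing} is a map $\sigma:V\to\{-1,0,1\}$. Its \emph{left side} is $L_\sigma=\sigma^{-1}(1)$, its \emph{right side} is $R_\sigma=\sigma^{-1}(-1)$, and $C_\sigma=\sigma^{-1}(0)$. Its \emph{separator} $S_\sigma$ consists of $C_\sigma$ and the edges of $F$ between the two sides. Allowing edges in separators lets us treat adjacent demand pairs like all others.

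If both sides are nonempty, then $|S_\sigma|\ge k$. If moreover $|S_\sigma|=k$, we call $\sigma$ a \emph{separation}. It is an $(a,b)$-separation if $a\in L_\sigma$ and $b\in R_\sigma$. An arc \emph{covers} $\sigma$ if it goes from $L_\sigma$ to $R_\sigma$, and a link covers $\sigma$ if one of its arcs does. A separation is \emph{uncovered} if no link of the current set $X$ covers it.

Signings are ordered pointwise, with minimum $\wedge$ and maximum $\vee$. The four \emph{corners} of $\sigma$ and $\tau$ are the intersections of a side of $\sigma$ with a side of $\tau$. We call $\sigma$ and $\tau$ \emph{aligned} if $L_\sigma\cap L_\tau$ and $R_\sigma\cap R_\tau$ are nonempty.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item[(a)] $\kappa_{F\cup X}(s,t)\ge k+1$ if and only if $X$ covers every $(s,t)$-separation.
\item[(b)] If $\sigma,\tau$ are aligned separations, then $\sigma\wedge\tau$ and $\sigma\vee\tau$ are separations. They are uncovered if $\sigma$ and $\tau$ are.
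\item[(c)] For a separation $\sigma$, every component of $F-S_\sigma$ is adjacent to each vertex of $S_\sigma$ and incident to each edge of $S_\sigma$.
\item[(d)] The least and the greatest $(a,b)$-separation within given pointwise bounds can be found in polynomial time, if any exists. The same holds for uncovered separations.
\end{enumerate}
\end{fact}

These facts are standard. Part (a) is Menger's theorem. Part (b) follows from the submodularity of $|S_\sigma|$, and because a link covering $\sigma\wedge\tau$ or $\sigma\vee\tau$ covers $\sigma$ or $\tau$. Part (c) holds because no smaller separator exists. Part (d) is a maximum flow computation after splitting vertices.

A \emph{shredder} is a set $C$ of $k$ vertices such that $F-C$ has at least three components. By (c), if the separator of a separation is not a shredder, then both sides are connected in $F$.

\begin{definition}[Cuts]
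A \emph{cut} is a separation with at least one side connected in $F$. An \emph{$r$-cut} is a cut with the vertex $r$ on its right side.
\end{definition}

Let $\sigma$ be an $(a,b)$-separation whose separator is a shredder $C$. Exactly two $(a,b)$-cuts have separator $C$. We write $\underline\sigma$ for the one whose left side is the component of $a$, and $\overline\sigma$ for the one whose right side is the component of $b$. Thus $\underline\sigma\le\sigma\le\overline\sigma$.

\begin{lemma}\label{lem:shredder}
In this situation, every $(a,b)$-separation $\tau$ with $S_\tau\ne C$, and hence every $(a,b)$-cut $\tau$, satisfies $\tau\le\underline\sigma$ or $\tau\ge\overline\sigma$.
\end{lemma}
\begin{proof}
Take $k$ internally disjoint $a$--$b$ paths in $F$. Each contains exactly one element of $C$ and exactly one element of $S_\tau$. Call a component of $F-C$ \emph{extra} if it contains neither $a$ nor $b$. The paths avoid the extra components, so $S_\tau$ contains no vertex of an extra component and no edge incident to one. Each extra component therefore lies within one side of $\tau$.

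By symmetry, suppose one of them lies in $R_\tau$. By Fact~\ref{fact:basic}(c), $C\cap L_\tau=\emptyset$. As $S_\tau\neq C$, some vertex of $C$ lies in $R_\tau$, so all extra components do. On each path, the element of $S_\tau$ comes no later than the vertex of $C$. Hence the component of $b$ contains no element of $S_\tau$ and lies in $R_\tau$ too. This gives $\tau\le\underline\sigma$.
\end{proof}

\begin{corollary}\label{cor:lattice}
The minimum and the maximum of two aligned cuts are cuts. The least and the greatest $(a,b)$-cut within given pointwise bounds can be found in polynomial time, if any exists.
\end{corollary}
\begin{proof}
Let $\sigma$ be the minimum or maximum of two $(a,b)$-cuts. If $\sigma$ is not a cut, then $\underline\sigma<\sigma<\overline\sigma$. But each of the two cuts is at most $\underline\sigma$ or at least $\overline\sigma$, so the same holds for $\sigma$, a contradiction.

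For the second statement, find the least separation $\sigma$ within the bounds. If it is not a cut, then $\overline\sigma$ is the least cut above it, and we test whether $\overline\sigma$ obeys the bounds. The greatest cut is found symmetrically.
\end{proof}

We use this corollary below without further mention. It also lets us find an inclusion-minimal left side of at least a given size. For each vertex to be kept and each vertex to be removed, we compute the greatest smaller cut that does so, and we continue as long as some result is large enough.

\subsection{Online Steiner Forest with a Hub}

\begin{lemma}\label{lem:sf}
Consider online Steiner forest in a multigraph with at most $n$ nodes, positive edge costs, and a distinguished node called the hub. There is a deterministic polynomial-time algorithm whose cost is $O(c(O_1)+\log n\cdot c(O_2))$ for every feasible solution $O_1\cup O_2$ in which $O_1$ consists of the edges at the hub.
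\end{lemma}
\begin{proof}
Suppose an unconnected pair $(s,t)$ arrives, and its distance lies in $[2^i,2^{i+1})$ when bought edges are free. This is a step of \emph{level} $i$. Buy a shortest path. If $s$ or $t$ has original distance at least $2^{i-1}$ from all nodes marked at level $i$, mark one such node at level $i$. Otherwise, connect each of $s,t$ to a node marked at level $i$ by a path shorter than $2^{i-1}$. These two marked nodes were not connected before the step, since $s$ and $t$ were at distance at least $2^i$. So if $n_i$ nodes are marked at level $i$, there are at most $2n_i$ steps of level $i$. The total cost is $O(\sum_i2^in_i)$.

View edges as line segments. Each node marked at level $i$ is joined to its partner by a path in $O_1\cup O_2$ of length at least $2^i$. Take the half-open initial part of this path of length $2^{i-2}$. For fixed $i$ these parts are disjoint. There are three kinds.
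\begin{itemize}
\item At most one part per level contains the hub. These contribute $O(c(O_1)+c(O_2))$ to the sum, as $2^i\le c(O_1)+c(O_2)$.
\item A part avoids the hub and has at least half its length on $O_1$. Then it ends inside a single edge $e\in O_1$ with $c(e)\ge2^{i-3}$, and it contains the other end of $e$. Each $e$ occurs at most once per level, so these contribute $O(c(O_1))$.
\item All other parts have at least half their length on $O_2$. At level $i$ they contribute at most $\min\{8c(O_2),2^in\}$, and nothing if $2^i>8c(O_2)$. This sums to $O(\log n\cdot c(O_2))$.\qedhere
\end{itemize}
\end{proof}

\section{The Structure of Minimum Cuts}\label{sec:structure}

We fix two thresholds, without optimizing the constants:
\[
\lambda=2000k,\qquad\Lambda=100\lambda .
\]

\subsection{The Three-Cut Lemma}

Given three cuts, a vertex is \emph{private} to one of them if it lies on its left side and on the right sides of the other two.

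\begin{lemma}[Three-Cut Lemma]\label{lem:three}
Suppose each of the cuts $\sigma_1,\sigma_2,\sigma_3$ has a private vertex. If a vertex $x$ has $\sigma_i(x)\ge0$ for all $i$, then $\sigma_i(x)=0$ for all $i$.
\end{lemma}
\begin{proof}
Consider the sign patterns $({+},{+},{+})$, $({+},{-},{-})$, $({-},{+},{-})$, $({-},{-},{+})$. Let $\mu_0,\dots,\mu_3$ be the corresponding signings $(\pm\sigma_1)\wedge(\pm\sigma_2)\wedge(\pm\sigma_3)$, and let $C^*=\bigcap_iC_{\sigma_i}$. We claim that
\begin{equation}\label{eq:three}
|S_{\mu_0}\setminus C^*|+\sum_{i=1}^3|S_{\mu_i}|\le\sum_{i=1}^3|S_{\sigma_i}|=3k .
\end{equation}
A vertex lies in $S_{\mu_i}$ exactly when it has a zero coordinate and its nonzero coordinates agree with pattern $i$. So a vertex with $j$ zero coordinates is counted $j$ times on each side, for $j=0,1,2,3$. An edge lies in $S_{\mu_i}$ only if one endpoint has exactly pattern $i$ and the other has the opposite sign in some coordinate. It is then counted on the right. It is counted at most twice on the left, and twice only if its endpoints have two different patterns. These differ in two coordinates, so the edge is then counted twice on the right. This proves~\eqref{eq:three}.

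The private vertices show that $\mu_1,\mu_2,\mu_3$ have nonempty sides. Hence~\eqref{eq:three} gives $S_{\mu_0}\subseteq C^*$, and we are done if $\mu_0(x)=0$. If $\mu_0(x)=1$, then $\mu_0$ also has nonempty sides, so $|C^*|\ge k$ and all three cuts have separator $C^*$. Then $x$ and the three private vertices lie in four different components of $F-C^*$, two on each side of $\sigma_1$. This contradicts the definition of a cut.
\end{proof}

\subsection{Depth and Representatives}

\begin{definition}[Depth]
The \emph{left depth} $\ld_\sigma(x)$ of a vertex $x$ in a cut $\sigma$ is the minimum of $|L_\sigma\setminus A|$ over all sets $A\not\ni x$ that are empty or are the left side of a cut $\tau\le\sigma$. The \emph{right depth} is $\rd_\sigma(x)=\ld_{-\sigma}(x)$. The \emph{depth} of $x$ is the larger of the two.
\end{definition}

Note that $\ld_\sigma(x)>0$ if and only if $x\in L_\sigma$. Depths can be computed in polynomial time, by trying each vertex that $A$ might contain.

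\begin{lemma}\label{lem:depth}
Let $\sigma$ and $\tau$ be cuts.
\begin{enumerate}
\item[(a)] If $R_\sigma\cap R_\tau\ne\emptyset$, then $\ld_\tau(x)\ge\ld_\sigma(x)-|L_\sigma\setminus L_\tau|$ for all $x$. Symmetrically, if $L_\sigma\cap L_\tau\neq\emptyset$, then $\rd_\tau(x)\ge\rd_\sigma(x)-|R_\sigma\setminus R_\tau|$.
\item[(b)] For $D\ge k$, each side of $\sigma$ has at most $6D$ vertices of depth at most $D$.
\item[(c)] If all corners of $\sigma$ and $\tau$ are nonempty, a corner that contains a vertex of depth $D$ in $\sigma$ has at least $D-k$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A$ attain $\ld_\tau(x)$. Then $A\cap L_\sigma$ is empty or is the left side of a cut below $\sigma$, and $|L_\sigma\setminus A|\le|L_\sigma\setminus L_\tau|+|L_\tau\setminus A|$.

(b) By symmetry consider the left side, and assume $|L_\sigma|>6D$. Let $\mathcal M$ be the family of cuts $\mu\le\sigma$ with $|L_\sigma\setminus L_\mu|\le D$. Let $W$ be the set of $w\in L_\sigma$ that lie on the right side of some $\mu_w\in\mathcal M$. Join distinct $w,w'\in W$ if $w'\notin L_{\mu_w}$ or $w\notin L_{\mu_{w'}}$. This graph has average degree at most $2D-2$. If $|W|>4D$, it has an independent set $\{w_1,w_2,w_3\}$ by Tur\'an's theorem. Then the cuts $-\mu_{w_i}$ have private vertices $w_i$, and their left sides all contain $R_\sigma$. This contradicts Lemma~\ref{lem:three}, so $|W|\le4D$.

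Consequently, if a minimum of members of $\mathcal M$ is a cut, its left side misses at most $4D+k\le5D$ vertices of $L_\sigma$. It is then aligned with every member of $\mathcal M$. By induction, the minimum of all of $\mathcal M$ is a cut. Its left side misses every vertex of depth at most $D$, so $L_\sigma$ has at most $5D$ such vertices.

(c) After changing signs, the vertex $x$ lies in $L_\sigma\cap L_\tau$. Part (a) for $\sigma$ and $-\tau$ gives $|L_\sigma\setminus R_\tau|\ge\ld_\sigma(x)$.
\end{proof}

\begin{lemma}[Two representatives]\label{lem:rep}
Given vertices $z,r$ and a nonempty set $W\subseteq V$, we can find in polynomial time a set $W'\subseteq W$ with $|W'|\le2$ and the following property. If $\sigma$ is a $(z,r)$-cut and $\ld_\sigma(w)>k$ for some $w\in W$, then $L_\sigma$ meets $W'$.
\end{lemma}
\begin{proof}
If some $w\in W$ is on the left of every $(z,r)$-cut, take $W'=\{w\}$. Otherwise let $\mu_w$ be the greatest $(z,r)$-cut whose left side avoids $w$. Let $W'=\{w_1,w_2\}$ minimize $|L_1\cap L_2|$, where $L_i$ denotes the left side of $\mu_{w_i}$.

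Suppose $L_\sigma$ avoids $W'$ but $\ld_\sigma(w_3)>k$ for some $w_3\in W$. Then $L_\sigma\subseteq L_1\cap L_2$, and Lemma~\ref{lem:depth}(a) gives $|(L_1\cap L_2)\setminus L_3|>k$. By the choice of $W'$, the sets $(L_1\cap L_3)\setminus L_2$ and $(L_2\cap L_3)\setminus L_1$ are at least as large. So each of the cuts $-\mu_{w_i}$ has a private vertex. All three have $r$ on the left, contradicting Lemma~\ref{lem:three}.
\end{proof}

Applying the lemma to the tails of a nonempty arc set $Q$ yields at most two arcs of $Q$, its \emph{tail representatives for $(z,r)$}. The \emph{head representatives for $(z,r)$} are defined symmetrically: one of them has its head on the right side of every $(z,r)$-cut in which some head of $Q$ has right depth more than $k$.

\subsection{Centers and Roots}

\begin{lemma}[Centers]\label{lem:centers}
Given a vertex $r$ and a number $m\ge1000k$, we can find in polynomial time a set $\Zcal(r,m)$ of vertices and pairwise disjoint sets $K_z$, $z\in\Zcal(r,m)$, each of size at least $m/4$, with the following property. Every $r$-cut $\sigma$ with $|L_\sigma|\ge m$ has a \emph{center} $z\in\Zcal(r,m)$, meaning that $|K_z\setminus L_\sigma|\le3k$ and $\ld_\sigma(z)>m/30$.
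\end{lemma}
\begin{proof}
Consider the left sides of $r$-cuts that are inclusion-minimal subject to having size at least $m/4$. Greedily choose a maximal disjoint family $K_1,K_2,\dots$ of them, with cuts $\mu_1,\mu_2,\dots$. Every left side of an $r$-cut of size at least $m/4$ meets some $K_i$. By Lemma~\ref{lem:depth}(b), $K_i$ has a vertex $z_i$ of depth more than $m/25$ in $\mu_i$. These vertices form $\Zcal(r,m)$. If $|K_i\setminus L_\sigma|\le3k$, then $\ld_\sigma(z_i)>m/25-3k\ge m/30$, as required.

Suppose instead that $|K_i\setminus L_\sigma|>3k$ for all $i$, and let $K_1,\dots,K_q$ be the sets that meet $L_\sigma$. If $q\ge3$, then $K_1\setminus L_\sigma$ has a vertex outside $C_\sigma\cup C_{\mu_2}\cup C_{\mu_3}$, and similarly for $K_2$ and $K_3$. These vertices are private to the three cuts $\sigma\vee\mu_i$, whose left sides all contain $L_\sigma$. This contradicts Lemma~\ref{lem:three}, so $q\le2$.

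By minimality, $|K_i\cap L_\sigma|<m/4$. Hence $\sigma\wedge\bigwedge_{i\le q}(-\mu_i)$ has at least $m-2(m/4+k)\ge m/4$ vertices on the left. It is an $r$-cut, since each $K_i$ meets $R_\sigma$ and so each minimum is taken between aligned cuts. But its left side meets no $K_i$, a contradiction.
\end{proof}

For $A\subseteq V$, let $\Zcal(r,m)[A]=\{z:|K_z\setminus A|\le16k\}$. Since the sets $K_z$ are disjoint,
\begin{equation}\label{eq:sparse}
|\Zcal(r,m)[A]|\le5|A|/m .
\end{equation}

\begin{lemma}[Roots]\label{lem:roots}
Given one cut $\sigma$ with both sides of size at least $\Lambda$, we can find in polynomial time at most $30$ vertices, called \emph{roots}, such that in every cut with both sides of size at least $\Lambda$, some root has depth more than $\lambda$.
\end{lemma}
\begin{proof}
Pick $b\in R_\sigma$ and take the at most $15$ vertices of $\Zcal(b,|L_\sigma|/3)[L_\sigma]$. Do the same for $-\sigma$. Let $\tau$ be a cut with both sides of size at least $\Lambda$, with its sign chosen so that $|L_\tau\cap L_\sigma|\ge|L_\sigma|/3$.

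If $R_\tau$ meets $R_\sigma$, then $\tau\wedge\sigma$ is a $b$-cut and its center is a root. That root has left depth more than $\Lambda/90>\lambda$ in $\tau\wedge\sigma$, and hence in $\tau$. Otherwise $R_\tau$ meets $L_\sigma$, and $|L_\tau\cap R_\sigma|\ge|R_\sigma|-k\ge|R_\sigma|/3$. The same argument then applies with $-\sigma$.
\end{proof}

We call a cut $\sigma$ \emph{small} if $|L_\sigma|<\Lambda$. We call it \emph{$r$-large} if $|L_\sigma|\ge\Lambda$ and $\rd_\sigma(r)>\lambda$. So every cut, up to sign, is small or $r$-large for a root $r$. These at most $31$ possibilities are the \emph{types}.

\subsection{Splitting a Least Cut}

Two cuts \emph{cross} if each of their four corners has more than $12k$ vertices. The least uncovered $(s,t)$-separation can be crossed by uncovered cuts that have $s$ in their separator. One split removes this obstacle.

\begin{lemma}[Splitting]\label{lem:split}
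Let $\sigma$ be the least uncovered $(s,t)$-separation, and suppose that its separator is not a shredder. In polynomial time we can find one or two uncovered cuts $\pi\le\sigma$ that cross no uncovered cut, and whose left sides together contain all but at most $k$ vertices of $L_\sigma$.
\end{lemma}
\begin{proof}
By trying all quadruples of vertices, search for an uncovered separation $\tau$ such that each corner of $\sigma$ and $\tau$ has a vertex of depth more than $2k$ in $\sigma$. If there is none, then $\sigma$ crosses no uncovered cut by Lemma~\ref{lem:depth}(b), and we output $\sigma$.

Otherwise $\tau$ is aligned and incomparable with $\sigma$. By Lemma~\ref{lem:shredder} its separator is not a shredder, so $\tau$ is a cut. By Lemma~\ref{lem:depth}(c), every corner has more than $k$ vertices. We output the uncovered cuts $\sigma\wedge\tau$ and $\sigma\wedge(-\tau)$, whose left sides cover $L_\sigma\setminus C_\tau$. Both are strictly below $\sigma$, so neither has $s$ on the left. Hence $\tau(s)=0$.

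Suppose an uncovered cut $\mu$ crosses $\sigma\wedge\tau$; the other case is symmetric. Let $P=R_\sigma\cap L_\tau$. We can choose the sign of $\mu$ so that $R_\mu$ meets $P$ and $L_\mu$ meets $R_\tau$. Indeed, if $P$ meets both sides of $\mu$, this follows from $|R_\tau|>k$. If not, choose the sign with $L_\mu\cap P=\emptyset$. Then $R_\mu$ meets $P$ because $|P|>k$. Also $L_\mu$ has more than $k$ vertices in $R_{\sigma\wedge\tau}\subseteq R_\tau\cup P\cup C_\tau$, so it meets $R_\tau$.

Now $\nu=\mu\vee(-\tau)$ is an uncovered cut. It agrees with $\mu$ on $L_\tau$, equals $1$ on $R_\tau$, and has $\nu(s)\ge0$. It is aligned with $\sigma$, and $\sigma\wedge\nu<\sigma$ because $R_\mu$ meets $L_\sigma\cap L_\tau$. By the choice of $\sigma$, this forces $\nu(s)=0$. The cuts $\sigma$, $-\tau$, $-\nu$ have private vertices in
\[
L_\sigma\cap L_\tau\cap L_\mu,\qquad R_\sigma\cap R_\tau,\qquad P\cap R_\mu,
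\]
respectively. Their values at $s$ are $1,0,0$, contradicting Lemma~\ref{lem:three}.
\end{proof}

\subsection{Anchors and Zones}

We next show that the cuts in which a given vertex $v$ is shallow are almost nested.

\begin{lemma}\label{lem:chain}
Let $\omega$ be a cut with $v,r\in R_\omega$. For $i=1,2$, let $\tau_i$ be an $r$-cut with $v\notin R_{\tau_i}$, and let $A_i=L_{\tau_i}\cap L_\omega$. Then $|A_1\setminus A_2|\le k$ or $|A_2\setminus A_1|\le k$.
\end{lemma}
\begin{proof}
Otherwise $\tau_1,\tau_2,-\omega$ have private vertices, the last being $r$. At $v$ all three are nonnegative and $-\omega$ is positive, contradicting Lemma~\ref{lem:three}.
\end{proof}

Suppose $\sigma$ is $r$-large and $\rd_\sigma(v)\le\lambda$. Since $|R_\sigma|\ge\rd_\sigma(r)>\lambda$, the right depth of $v$ is attained by a cut $\sigma^v\ge\sigma$ that keeps $r$ on the right. Thus
\begin{equation}\label{eq:push}
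r\in R_{\sigma^v},\qquad v\notin R_{\sigma^v},\qquad|L_{\sigma^v}\setminus L_\sigma|\le\lambda+k .
\end{equation}

\begin{lemma}[Anchors]\label{lem:anchor}
Given a cut $\omega$ with $v,r\in R_\omega$, we can find in polynomial time a vertex $z$, the \emph{anchor} of $(r,v,\omega)$, such that $\ld_\sigma(z)>\lambda$ for every $r$-large cut $\sigma\le\omega$ with $\rd_\sigma(v)\le\lambda$.
\end{lemma}
\begin{proof}
Among the $r$-cuts $\mu$ with $v\notin R_\mu$, choose one for which $A=L_\mu\cap L_\omega$ is inclusion-minimal subject to $|A|\ge\Lambda/2$. If there is none, then by~\eqref{eq:push} no cut $\sigma$ as in the statement exists. The set $A$ is the left side of the cut $\mu\wedge\omega$. By Lemma~\ref{lem:depth}(b) it contains a vertex $z$ of depth more than $3\lambda$ in that cut.

Given $\sigma$, let $A'=L_{\sigma^v}\cap L_\omega\supseteq L_\sigma$. If $|A'\setminus A|\le k$, then $\mu\wedge\sigma^v$ is a candidate for $\mu$, so $A\subseteq A'$. By Lemma~\ref{lem:chain}, we therefore have $|A\setminus A'|\le k$ in all cases. So $|A\setminus L_\sigma|\le\lambda+2k$, and Lemma~\ref{lem:depth}(a) gives $\ld_\sigma(z)>\lambda$.
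\end{proof}

An arc covering a small cut is \emph{local} if its head has depth at most $2\Lambda$. An arc covering an $r$-large cut is \emph{local} if both ends have depth at most $\lambda$. By Lemma~\ref{lem:depth}(b), each such cut has $O(k^2)$ local arcs. An arc lies \emph{inside} a vertex set if both its ends do.

\begin{lemma}[Zones]\label{lem:zones}
Fix a type. In polynomial time we can assign to every arc $e$ a \emph{zone} $N_e$ of $O(k)$ vertices with the following property. For every cut $\sigma$ of this type and every nonempty set $E'$ of its local arcs, there are $e_1,e_2\in E'$ such that each arc of $E'$ lies inside $N_{e_1}$ or inside $N_{e_2}$.
\end{lemma}
\begin{proof}
Let $e=(u,v)$. If a cut used below to define $N_e$ does not exist, then $e$ is never local, and we put $N_e=\emptyset$.

\emph{Small cuts.} Fix a small cut $\tau$ with $u\in L_\tau$, and let $N_e$ consist of the vertices of depth at most $4\Lambda$ in $\tau$. If $e$ is local for $\sigma$, then $|R_\tau\setminus R_\sigma|\le\Lambda+k$. Every end of a local arc of $\sigma$ has right depth at most $2\Lambda$ in $\sigma$, and so at most $4\Lambda$ in $\tau$. Left depths in $\tau$ are less than $\Lambda$. So $N_e$ contains the ends of all local arcs of $\sigma$.

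\emph{$r$-large cuts.} Let $\omega$ be the greatest cut with $u$ on the left and $v,r$ on the right, and let $z$ be the anchor of $(r,v,\omega)$. Let $\tau_e$ be the greatest cut that has $z$ on the left, $u$ not on the left, and $v,r$ on the right. Write $L_e$ for its left side. Let $N_e$ consist of the vertices of depth at most $4\lambda$ in $\tau_e$.

Suppose $e$ is local for $\sigma$. Then $\sigma\le\omega$, so $\ld_\sigma(z)>\lambda$. The cut attaining $\ld_\sigma(u)$ therefore keeps $z$ on the left, and so it is below $\tau_e$. Hence
\begin{equation}\label{eq:top}
|L_\sigma\setminus L_e|\le\lambda,\qquad|R_{\tau_e}\setminus R_\sigma|\le\lambda+k .
\end{equation}
Let $f$ be a local arc of $\sigma$ with $|L_e\setminus L_f|\le4\lambda$. Neither end of $f$ is in $L_f$, so both have left depth at most $4\lambda$ in $\tau_e$. By~\eqref{eq:top}, both have right depth at most $2\lambda+k$ in $\tau_e$. So $f$ lies inside $N_e$.

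Choose $e_1\in E'$ with $|L_{e_1}|$ smallest, delete all $f$ with $|L_{e_1}\setminus L_f|\le4\lambda$, and repeat. It suffices to show that two rounds exhaust $E'$. Otherwise we obtain $e_1,e_2,e_3$, with sets $L_i=L_{e_i}$ of nondecreasing size. Then $|L_i\setminus L_j|>4\lambda$ for all $i\ne j$.

Fix $i$, let $v$ be the head of $e_i$, and let $j,l$ be the other indices. Apply Lemma~\ref{lem:chain}, with $\tau_{e_i}$ in the role of $\omega$, to the cuts $\sigma^v\vee\tau_{e_j}$ and $\sigma^v\vee\tau_{e_l}$. After possibly exchanging $j$ and $l$, it gives with~\eqref{eq:push} and~\eqref{eq:top}
\[
|(L_i\cap L_j)\setminus L_l|\le k+|L_{\sigma^v}\setminus L_l|\le2\lambda+2k .
\]
Hence $|L_i\setminus(L_j\cup L_l)|>2k$, and each $\tau_{e_i}$ has a private vertex. By~\eqref{eq:top} the three cuts also share a left vertex, contradicting Lemma~\ref{lem:three}.
\end{proof}

\section{Online Vertex Connectivity Augmentation Algorithms}\label{sec:alg}

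Section~\ref{sec:requests} specifies the subroutine, and Sections~\ref{sec:local}--\ref{sec:deep} construct it. Section~\ref{sec:main} uses it to prove Theorem~\ref{thm:main}.

\subsection{Requests and the Load Lemma}\label{sec:requests}

A \emph{request} $(\sigma,p,y)$ consists of a cut $\sigma$, a \emph{threshold} $p\in(0,\infty]$, and a finite \emph{amount} $y$ with $0<y\le p$. An arc or link \emph{serves} the request if it covers $\sigma$ and costs at least $p$. The subroutine receives at most $n^2$ requests and may buy arcs after each one. It is not required to cover them. The requests may depend on its earlier purchases, subject to three promises.
\begin{enumerate}
\item[(P1)] Each cut $\sigma$ comes with a type, and the roots are fixed before the first large request. A large cut also comes with one or two \emph{pieces}. These are cuts $\pi\le\sigma$ whose left sides together contain all but at most $k$ vertices of $L_\sigma$.
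\item[(P2)] No two pieces in the sequence cross.
\item[(P3)] No link of cost at least $p$ that the subroutine bought at an earlier request covers $\sigma$ or one of its pieces.
\end{enumerate}
Let $Y$ be the total amount of all requests.

\begin{lemma}[Load Lemma]\label{lem:load}
There is a subroutine that spends $O(Y)$ and ensures, for every link set $X^*$ fixed in advance, that the requests served by links of $X^*$ have total amount at most $\rho\cdot c(X^*)+Y/2$. We can take
\begin{enumerate}
\item $\rho=O(k\log k+\log n)$, with both bounds holding in expectation, in expected polynomial time;
\item $\rho=O(k^2+\log n)$, deterministically in polynomial time;
\item $\rho=O((k+\log n)\log k)$, deterministically in time $\poly(2^k,n)$.
\end{enumerate}
\end{lemma}

A serving arc $(u,v)$ is \emph{deep for} a piece $\pi$ of the request if $\ld_\pi(u)>\lambda$ and $\rd_\pi(v)>\lambda$. A serving arc is \emph{mixed} if it is neither local nor deep for a piece. The \emph{local load} of an arc $e$ is the total amount of the requests that it serves as a local arc, divided by $c(e)$. The \emph{mixed load} and the \emph{deep load} are defined in the same way.

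The subroutine runs one set of rules for each of the three loads, separately for each type. There are $O(1)$ types and two arcs per link, so Lemma~\ref{lem:load} follows by adding the bounds of Lemmas~\ref{lem:local}, \ref{lem:mixed} and~\ref{lem:deep}. In these lemmas we fix the type.

\subsection{Local Arcs}\label{sec:local}

\begin{lemma}\label{lem:local}
Spending $O(Y)$, we can ensure any one of the following for every arc:
\begin{enumerate}
\item local load $O(k\log k)$, where the load, the spending, and a polynomial running time are bounded in expectation;
\item local load $O(k^2)$, deterministically in polynomial time;
\item local load $O((k+\log n)\log k)$, deterministically in time $\poly(2^k,n)$, when an initial segment of the requests with total amount at most $Y/2$ is ignored.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=O(k^2)$, with $m\ge2$, bound the number of local arcs of a cut.

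\emph{Part 2.} Buy an arc when its local load reaches $m$. Each request contributes to at most $m$ arcs, so this costs at most $Y$. By (P3), a bought arc serves no later request. So every local load is at most $m+1$.

\emph{Part 1.} We run the rule of Part 2 together with the following rule, which has a parameter $K\ge1$. Every arc has a weight $w_e$, initially $1/m$. Let $E$ be the set of local arcs serving the current request. Call $e\in E$ \emph{active} if the arcs of $E$ inside $N_e$ have total weight at most $K$ when the request arrives. For each active arc $e$, put
\[
\Delta_e=\frac{w_e\,y}{K\,c(e)},
\]
increase $w_e$ by $\Delta_e$, and toss a coin that buys $e$ with probability $\Delta_e/(1+\Delta_e)$. Also buy $e$ outright if its weight has reached $1$. Arcs of $E$ have not been bought before, so $\Delta_e\le1$.

Apply Lemma~\ref{lem:zones} to the set of active arcs. It shows that their total weight is at most $2K$, so
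\begin{equation}\label{eq:spend}
\sum_{e\text{ active}}c(e)\Delta_e\le2y .
\end{equation}
Hence the coins cost at most $2\,\mathbb E[Y]$ in expectation, and the outright purchases cost at most $4Y$. Since $1+x\ge2^x$ on $[0,1]$, the requests at which $e$ is active contribute at most $K\log_2m+1$ to its load.

It remains to bound the probability that $e$ is ever in $E$ but not active. A \emph{pattern} of $e$ is the set of all arcs from $A$ to $B$ of cost at least $p$, for some disjoint $A,B\subseteq N_e$ and some $p$. Each arc has at most $J=2^{O(k)}$ patterns. For a pattern $P$, let $M_P=0$ if a coin has bought an arc of $P$. Otherwise let $M_P$ be the product of the factors $1+\Delta_f$ over all coins tossed so far for arcs $f\in P$. This is a nonnegative martingale with initial value $1$, however the requests are chosen. Here we condition on the history up to the time when the type, and with it the zones, is fixed.

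Suppose $e\in E$ is not active. The serving arcs inside $N_e$ form a pattern $P$, and by (P3) no coin has bought any of them. The arcs of $E$ initially weigh at most $1$ in total, so the weights in $P$ have increased by more than $K-1$. Thus $M_P>2^{K-1}$. By the maximal inequality for nonnegative martingales, the probability that this ever happens for a pattern of $e$ is at most $J2^{1-K}$. Take $K=\lceil\log_2(Jm)\rceil+1=O(k)$. The expected local load of $e$ is then at most
\[
K\log_2m+1+\frac{m+1}{m}=O(k\log k).
\]

\emph{Part 3.} Take $K=\lceil\log_2(3Jn^2)\rceil+1=O(k+\log n)$. A request belongs to \emph{epoch} $i$ if the total amount up to and including it lies in $(2^{i-1},2^i]$. At the start of each epoch, reset all weights and all $M_P$. Let $\Phi$ be the average of $M_P$ over the at most $Jn^2$ patterns, and let $B$ be the cost of the arcs bought by coins in the epoch.

Replace each coin by the outcome that minimizes $\Phi+B/2^i$. This is at most the expected value under the coin. By~\eqref{eq:spend}, $\Phi+B/2^i\le3$ throughout epoch $i$. So the spending over all epochs is $O(Y)$. Moreover $M_P\le3Jn^2\le2^{K-1}$, so every arc of $E$ is always active. Each epoch thus contributes at most $K\log_2m+1$ to a local load. The epochs before the last two have total amount at most $Y/2$.
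\end{proof}

\subsection{Mixed Arcs}\label{sec:mixed}

We use a doubling rule. Suppose that each request is assigned to at most $w$ \emph{groups}, and that it \emph{lists} some of its serving arcs in each of them. To \emph{close} a pair $(g,c)$ is to buy at most three arcs of cost $c$ so that no later request lists an arc of cost $c$ in the group $g$.

\begin{lemma}\label{lem:groups}
Suppose that $(g,c)$ can be closed whenever the current request lists an arc of cost $c$ in $g$. Then, spending $O(Y)$, we can ensure that the requests listing an arc $e$ in any one group have total amount at most $(w+1)c(e)$.
\end{lemma}
\begin{proof}
Let $Y_g$ be the total amount assigned to $g$, including the current request. Close $(g,c)$ when an arc of cost $c$ is listed in $g$ and $Y_g\ge wc$. The bound on the amount follows, since each request served by $e$ has $y\le c(e)$. Costs are powers of two, so group $g$ spends at most $6Y_g/w$. Finally, $\sum_gY_g\le wY$.
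\end{proof}

\begin{lemma}\label{lem:mixed}
Spending $O(Y)$, we can keep every mixed load $O(k)$, deterministically and in polynomial time.
\end{lemma}
\begin{proof}
We define three kinds of groups for a request with cut $\sigma$. In each case, any later request that lists an arc of cost $c$ would be covered by one of the arcs we buy. This is excluded by (P3), so the pair is closed.
\begin{itemize}
\item If $\sigma$ is small, assign it to a group $u$ for each $u\in L_\sigma$. List the serving arcs $(u,v)$ with $\rd_\sigma(v)>2\Lambda$. To close, buy one listed arc of cost $c$. Every small cut $\sigma'$ with $u\in L_{\sigma'}$ has $|R_\sigma\setminus R_{\sigma'}|\le\Lambda+k$, so this arc covers $\sigma'$ by Lemma~\ref{lem:depth}(a).
\item If $\sigma$ is $r$-large, assign it to a group $u$ for each $u\in L_\sigma$ that has left depth at most $\lambda$ in every piece. There are at most $12\lambda+k$ such vertices. List the serving arcs $(u,v)$ with $\rd_\sigma(v)>\lambda$. To close, buy the head representatives for $(u,r)$ of all arcs of cost $c$ with tail $u$.
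\item If $\sigma$ is $r$-large, also assign it to a group $(v,\omega)$ for each $v\in R_\sigma$ with $\rd_\sigma(v)\le\lambda$. Here $\omega$ is the greatest cut above $\sigma$ with $v,r$ on the right. There are at most $6\lambda$ such vertices. List the serving arcs $(u,v)$ with $\ld_\sigma(u)>\lambda$. Every cut in the group has the anchor $z$ of $(r,v,\omega)$ on its left and $v$ on its right. To close, buy the tail representatives for $(z,r)$ of all arcs of cost $c$ with head $v$.
\end{itemize}
Right depths in a piece are at least those in $\sigma$, so every mixed arc is listed somewhere. An arc $(u,v)$ is listed in at most one group of each kind. For the last kind, this is because $\omega$ is the greatest cut with $u$ on the left and $v,r$ on the right. Now apply Lemma~\ref{lem:groups} with $w=O(k)$.
\end{proof}

\subsection{Deep Arcs}\label{sec:deep}

\begin{lemma}\label{lem:deep}
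Spending $O(Y)$, we can keep every deep load $O(\log n)$, deterministically and in polynomial time.
\end{lemma}

Let $r$ be the root of the type. We run separate copies of the rules for first pieces and for second pieces. So we may assume that each request has one piece $\pi$, which inherits its threshold and amount. We have $\rd_\pi(r)>\lambda$. We discard pieces with $|L_\pi|\le\lambda$, since no arc is deep for them.

The \emph{size} of $\pi$ is $|L_\pi|$, and its \emph{level} is $h(\pi)=\lfloor\log_2|L_\pi|\rfloor$. Fix a center of $\pi$ in $\Zcal(r,2^{h(\pi)})$. Since $2^{h(\pi)}>1000k$, the center exists and has depth more than $33k$ in $\pi$. Write $\pi\preceq\pi'$ if $|L_\pi\setminus L_{\pi'}|\le13k$. In that case Lemma~\ref{lem:depth}(a) gives
\begin{equation}\label{eq:mono}
\ld_{\pi'}\ge\ld_\pi-14k,\qquad\rd_\pi\ge\rd_{\pi'}-14k .
\end{equation}
Let $Q_c(\pi)$ be the set of arcs of cost $c$ that cover $\pi$ and have both ends at depth more than $14k$.

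\begin{claim}\label{clm:pieces}
The pieces have the following properties.
\begin{enumerate}
\item[(a)] If $|L_\pi|\le|L_{\pi'}|$ and some vertex of $L_\pi\cap L_{\pi'}$ has depth more than $13k$ in one of the two pieces, then $\pi\preceq\pi'$.
\item[(b)] If $\pi_1\preceq\pi_2\preceq\pi_3$ and $e$ is deep for $\pi_1$ and $\pi_3$, then $e\in Q_{c(e)}(\pi_2)$.
\item[(c)] Suppose $z\in L_{\pi'}$ and some arc of $Q_c(\pi)$ is deep for $\pi'$. If $\pi'\preceq\pi$, then $\pi'$ cannot arrive after the tail representatives of $Q_c(\pi)$ for $(z,r)$ have been bought. If $\pi\preceq\pi'$, the same holds for the head representatives.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Otherwise $L_\pi\cap R_{\pi'}$ and $L_{\pi'}\cap R_\pi$ both have more than $12k$ vertices. So do the other two corners, by Lemma~\ref{lem:depth}(c) applied to the given vertex and to $r$. This contradicts (P2).

(b) This follows from~\eqref{eq:mono}.

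(c) If $\pi'\preceq\pi$, all heads of $Q_c(\pi)$ lie in $R_{\pi'}$ by~\eqref{eq:mono}, and some tail representative has its tail in $L_{\pi'}$. That arc covers $\pi'$. The threshold of $\pi'$ is at most $c$, because an arc of cost $c$ is deep for it. So (P3) applies. The other case is symmetric.
\end{proof}

Suppose $e$ is deep for $\pi$. We say that $e$ \emph{descends} at $\pi$ if it is also deep for an earlier piece of higher level, called a \emph{witness}. Otherwise $e$ \emph{ascends} at $\pi$. Lemma~\ref{lem:deep} follows from the next two claims.

\begin{claim}
Spending $O(Y)$, we can ensure that the pieces at which an arc $e$ descends have total amount $O(\log n)\cdot c(e)$.
\end{claim}
\begin{proof}
Assign each piece to the group $(h,z)$ given by its level and center, and list the arcs that descend at it.

We first show that an arc with tail $u$ is listed in $O(1)$ groups per level. Fix one piece $\pi$ of level $h$ with $u\in L_\pi$. By Lemma~\ref{lem:depth}(a), every left vertex of another such piece has right depth at most $2^{h+1}+k$ in $\pi$. By Lemma~\ref{lem:depth}(b), the union of their left sides has $O(2^h)$ vertices. By~\eqref{eq:sparse}, they have $O(1)$ centers.

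By Lemma~\ref{lem:groups} with $w=1$, it remains to show how to close. Suppose an arc $e$ of cost $c$ descends at a piece $\pi$ of the group $(h,z)$, with witness $\hat\pi$. Then $\pi\preceq\hat\pi$ by Claim~\ref{clm:pieces}(a), so $z$ has left depth more than $13k$ in $\hat\pi$. Let $\pi^*$ have the smallest size among the earlier pieces of level above $h$ with $z$ on the left. Buy $e$ and the tail representatives of $Q_c(\pi^*)$ for $(z,r)$.

Suppose an arc $e'$ of cost $c$ descends at a later piece $\pi'$ of the group, with witness $\hat\pi'$. As before, $z$ has left depth more than $13k$ in $\hat\pi'$. So Claim~\ref{clm:pieces}(a) applies to any two of $\pi,\pi',\pi^*,\hat\pi,\hat\pi'$.

If $\hat\pi'$ is at least as large as $\pi^*$, then $\pi'\preceq\pi^*\preceq\hat\pi'$. Hence $e'\in Q_c(\pi^*)$, contradicting Claim~\ref{clm:pieces}(c). If $\hat\pi'$ is smaller than $\pi^*$, then it arrived after $\pi$, and $\pi\preceq\hat\pi'\preceq\hat\pi$. So the bought arc $e$ covers $\hat\pi'$. The threshold of $\hat\pi'$ is at most $c$, as $e'$ is deep for it. This contradicts (P3).
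\end{proof}

\begin{claim}
Spending $O(Y)$, we can ensure that the pieces at which an arc $e$ ascends have total amount $O(\log n)\cdot c(e)$.
\end{claim}
\begin{proof}
Let $\theta=\lceil\log_2n\rceil$, and let $a(e)$ be the total amount of the pieces at which $e$ has ascended, including the current piece $\pi$. For each cost $c$, if some arc $e=(u,v)$ of cost $c$ ascends at $\pi$ and has $a(e)\ge\theta c$, choose one such arc as the \emph{trigger}. Buy
\begin{itemize}
\item the arc $e$,
\item the head representatives of $Q_c(\pi)$ for $(u,r)$, and
\item the tail representatives of $Q_c(\pi)$ for $(z,r)$, for each $z\in\Zcal(r,2^{h(\pi)})[L_\pi]$.
\end{itemize}
By~\eqref{eq:sparse} there are at most $10$ such $z$, so the purchase costs $O(c)$. These vertices include the center of every piece $\pi'\preceq\pi$ of the same level as $\pi$. The purchase has the following effect.
\begin{equation}\label{eq:kill}
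\text{No arc of $Q_c(\pi)$ is deep for a later piece $\pi'$ with $h(\pi')\ge h(\pi)$.}
\end{equation}
Indeed, the tail of such an arc lets us apply Claim~\ref{clm:pieces}(a). If $\pi'$ is at least as large as $\pi$, then $\pi\preceq\pi'$ and $u\in L_{\pi'}$. Otherwise $\pi'\preceq\pi$ and the levels agree. Both cases contradict Claim~\ref{clm:pieces}(c).

The levels of the pieces at which an arc ascends never decrease. So by~\eqref{eq:kill}, an arc $e$ never ascends again after $a(e)$ reaches $\theta c(e)$. Hence $a(e)\le(\theta+1)c(e)$.

To bound the spending, fix a cost $c$ and a piece $\pi_0$. Consider the purchases of cost class $c$ whose trigger $e_i$, chosen at the piece $\pi_i$, has $\pi_0$ counted in $a(e_i)$. We show that there are at most $11$. Since $e_i$ ascends at $\pi_i$, we have $h(\pi_i)\ge h(\pi_0)$. Put all $\pi_i$ that are at least as large as $\pi_0$ into one category; they satisfy $\pi_0\preceq\pi_i$. The others have level $h(\pi_0)$ and satisfy $\pi_i\preceq\pi_0$. Sort them by center into at most $10$ categories.

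Suppose $\pi_1$ and a later piece $\pi_2$ are in the same category. They share a left vertex of depth more than $13k$: the tail of $e_1$ in the first category, and the center in the others. So one of them lies between $\pi_0$ and the other in a $\preceq$-chain of length three, ordered by size. If $\pi_2$ is in the middle, then $e_1$ covers it by Claim~\ref{clm:pieces}(b), contradicting (P3). If $\pi_1$ is in the middle, then $e_2\in Q_c(\pi_1)$ and $h(\pi_2)\ge h(\pi_1)$, contradicting~\eqref{eq:kill}.

Thus there are at most $11Y/(\theta c)$ triggers of cost $c$, and this cost class spends $O(Y/\theta)$. Classes above $Y$ have no triggers. All links of cost below $Y/n^2$ together cost at most $Y$. Only $O(\log n)$ classes remain, so the total is $O(Y)$.
\end{proof}

\subsection{The Algorithm and Analysis: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Shredders.}
For a shredder $C$, let $\gamma_1,\gamma_2,\dots$ be the components of $F-C$ in a fixed order of nonincreasing size. A link joining two different components is
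\begin{itemize}
\item a \emph{main link} at $C$ if it joins $\gamma_1$ and $\gamma_2$;
\item a \emph{spoke} at $C$ if it joins $\gamma_1$ to some $\gamma_i$ with $i\ge3$;
\item \emph{lateral} at $C$ if it has no end in $\gamma_1$.
\end{itemize}

\begin{lemma}\label{lem:count}
Each link is lateral at no more than one shredder, and is a spoke at $O(\log n)$ shredders.
\end{lemma}
\begin{proof}
For a shredder $C$ that separates the ends of the link $uv$, let $A_C$ and $B_C$ be the components of $u$ and $v$, and let $M_C$ be the union of the other components. Let $\sigma,\tau$ be $(u,v)$-separations whose separators are distinct shredders $C,C'$. We cannot have $\underline\tau\le\underline\sigma\le\overline\sigma\le\overline\tau$, since this forces $C'\subseteq C$. So Lemma~\ref{lem:shredder} gives $\overline\sigma\le\underline\tau$ or $\overline\tau\le\underline\sigma$. These shredders are therefore linearly ordered, and if $C$ precedes $C'$, then
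\[
A_C\cup M_C\subseteq A_{C'},\qquad B_{C'}\cup M_{C'}\subseteq B_C .
\]
If $uv$ were lateral at both, then the largest components $\gamma_1\subseteq M_C$ and $\gamma_1'\subseteq M_{C'}$ would satisfy $|\gamma_1|<|A_{C'}|\le|\gamma_1'|<|B_C|\le|\gamma_1|$, which is impossible.

If $uv$ is a spoke at $C$ with $v\in\gamma_1$, then $\gamma_2\subseteq M_C$. So $|A_{C'}|\ge2|A_C|$ for all later $C'$. This happens at most $\log_2n+1$ times, and the case $u\in\gamma_1$ is symmetric.
\end{proof}

Let $p_C$ be the least cost of a main link at $C$, or $\infty$ if there is none. Let $\sigma_C$ be the cut with separator $C$ and one side $\gamma_2$. Let $G_C^-$ be the multigraph whose nodes are the components and whose edges are the spokes and lateral links. Let $G_C^+$ arise from it by merging $\gamma_1$ and $\gamma_2$. When $C$ is first encountered, we start the algorithm of Lemma~\ref{lem:sf} on each of these two graphs, with the node containing $\gamma_1$ as the hub.

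\paragraph{The Algorithm.}
To \emph{orient} a cut is to choose its sign so that it is small or $r$-large for a root $r$. The roots are computed by Lemma~\ref{lem:roots} the first time we orient a cut with both sides of size at least $\Lambda$. A cut below an oriented cut is again small or $r$-large.

While the current demand $(s,t)$ is not satisfied, find an uncovered $(s,t)$-separation $\sigma$. If its separator is not a shredder, orient it, exchanging the names $s,t$ if necessary, and replace it by the least uncovered $(s,t)$-separation. Then perform the first of the following steps that applies. In Steps 2--4, the separator of $\sigma$ is a shredder $C$, and \emph{the pair} means the components of $F-C$ containing $s$ and $t$.
\begin{enumerate}
\item If the separator of $\sigma$ is not a shredder, let $p$ be the least cost of a link covering $\sigma$. Send $(\sigma,p,p)$ to the subroutine, with the pieces of Lemma~\ref{lem:split} if $\sigma$ is large. Then buy a cheapest link covering $\sigma$.
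\item If $X$ contains a main link at $C$, give the pair to the algorithm on $G_C^+$ and buy the links it selects.
\item If the subroutine has bought a link of cost at least $p_C$ that is lateral at $C$, buy a cheapest main link.
\item Give the pair to the algorithm on $G_C^-$. Let $y$ be the cost of the links it newly selects, or $\infty$ if the pair is disconnected in $G_C^-$. If $y\le p_C$, buy these links; otherwise buy a cheapest main link. Orient $\sigma_C$ and send $(\sigma_C,p_C,\min\{y,p_C\})$ to the subroutine, with $\sigma_C$ as the only piece if it is large.
\end{enumerate}

\paragraph{Feasibility and Running Time.}
Before each of Steps 2--4, $s$ and $t$ are disconnected in $(F\cup X)-C$. So every step adds a new link to $X$. The amount in Step 4 is positive, and it is finite because $U$ satisfies the demand. There are thus at most $n^2$ steps, each taking polynomial time apart from the subroutine. By Fact~\ref{fact:basic}(a), every demand ends up satisfied.

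\paragraph{The Promises.}
Promise (P1) holds by construction. A piece from Step 4 is comparable with every aligned cut by Lemma~\ref{lem:shredder}, so it crosses no cut. Of two pieces from Step 1, the later one was uncovered when the earlier one was made. They do not cross by Lemma~\ref{lem:split}. This proves (P2).

In Step 1, the cut and its pieces are uncovered. At the start of Step 4, no main link has been bought, and all other links covering $\sigma_C$ are lateral. Those bought by the subroutine cost less than $p_C$, since Step 3 did not apply. This proves (P3).

\paragraph{Competitive Ratio.}
Let $X^*$ be an optimal solution. It does not depend on our random choices. For a shredder $C$, put
\[
\beta_C=c(\text{spokes of $X^*$ at $C$})+\log n\cdot c(\text{links of $X^*$ lateral at $C$}).
\]
Lemma~\ref{lem:count} gives $\sum_C\beta_C=O(\log n)\cdot c(X^*)$.

Every demand pair outside $C$ is connected in $(F\cup X^*)-C$. So the spokes and lateral links of $X^*$ are feasible for the instance on $G_C^+$, and Step 2 spends $O(\beta_C)$ at $C$. Step 3 occurs at most once per shredder. By Lemma~\ref{lem:count}, it spends no more in total than the subroutine does. Steps 1 and 4 spend at most the amounts they report. Therefore
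\begin{equation}\label{eq:cost}
c(X)\le O(Y)+O(\log n)\cdot c(X^*).
\end{equation}

Every request from Step 1 is served by a link of $X^*$. So is every request from Step 4 at a shredder where $X^*$ has a main link. At any other shredder $C$, the spokes and lateral links of $X^*$ are feasible for the instance on $G_C^-$. The amounts reported there sum to at most the cost of the algorithm on $G_C^-$, which is $O(\beta_C)$. Lemma~\ref{lem:load} now gives
\begin{equation}\label{eq:Y}
Y\le\rho\cdot c(X^*)+Y/2+O(\log n)\cdot c(X^*).
\end{equation}
With the randomized subroutine, \eqref{eq:cost} and~\eqref{eq:Y} hold in expectation. Together they bound the competitive ratio by $O(\rho+\log n)$. The three choices of $\rho$ in Lemma~\ref{lem:load} give the three parts of Theorem~\ref{thm:main}.\qed

\section{A Lower Bound for Every $k$}\label{sec:lb}

The following is the construction of~\cite[Section~6]{LMT26} for $k=1$, with a clique in place of the center of a star.

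\begin{proposition}\label{prop:lb}
For every $k\le n/2$, every online algorithm for OVCA, even a randomized one, has competitive ratio $\Omega(\log n)$.
\end{proposition}
\begin{proof}
Take an online Steiner tree instance on a set $W$ of $n-k$ vertices, and use its edges as links. Let $F$ consist of a $k$-clique joined completely to the independent set $W$. Then $F$ is $k$-vertex-connected, and two vertices of $W$ are $(k{+}1)$-vertex-connected in $F\cup X$ exactly when $X$ connects them. The claim follows from the lower bound of Imase and Waxman~\cite{IW91}, which is well known to extend to randomized algorithms.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Is there an $O(k+\log n)$-competitive algorithm, matching the offline approximation of~\cite{LMT26}? Our analysis exceeds this bound only in Lemma~\ref{lem:local}.
\item Can the ratio $O(k\log k+\log n)$ be achieved deterministically in polynomial time? For $k=\omega(\log n)$, our ratio $O(k^2+\log n)$ does not reach the ratio $O((k+\log n)\log n)$ asked for in the derandomization question of~\cite{LMT26}.
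\end{enumerate}

\end{document}
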